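# A Convergent Cluster Condition for the Multicritical Point of Ising Spin Glasses on the Triangular and Hexagonal Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The duality condition of Nishimori and Ohzeki for the multicritical point of the $\pm J$ Ising model involves a single triangle. We impose the same condition on a sequence of three-terminal clusters that begins with this triangle. On both the triangular and hexagonal lattices, every later root is proved to be an upper bound on the multicritical point. The roots converge to the exact threshold at which the domain-wall free energy on the Nishimori line diverges. We also prove that the single-triangle formula is false for all large replica numbers. The main tool is an inequality for the square root of the domain-wall weight.

KEYWORDS: spin glass, $\pm J$ Ising model, multicritical point, duality, finite-size criterion

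## 1. Introduction

Little is rigorously known about the phase boundaries of spin glasses in finite dimensions. The multicritical point on the Nishimori line (NL) [1] has received particular attention, because duality and the replica method suggest formulas for its position [2–4].

Nishimori and Ohzeki [5] conjectured such a formula for the triangular lattice at every replica number $n$. They checked it for $n=1,2,\infty$, and obtained $p_{\rm c}=0.8358058$ as $n\to0$. Larger clusters were later introduced heuristically [6,7], giving $0.835956$ and $0.835985$. Domain-wall calculations give $0.83588(23)$ [8], and a recent simulation gives $0.8367(3)$ [9]. Entropies of finite samples are also used to locate the transition [10]. To our knowledge, no such scheme has been proved to converge on a regular lattice, or to err in a known direction.

The rigorous bounds come from other methods: a Peierls argument [11] and a comparison with percolation [12]. A recent comparison with erasure channels [13] controls the total entropy, but leaves open the single-bit estimate needed for long-range order.

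In this paper we prove that the condition of ref. 5, applied to suitable growing clusters, gives upper bounds that converge to the domain-wall threshold (Theorem 2). We also refute the single-triangle formula at large $n$ (Theorem 1). We do not decide whether $0.8358058$ itself is exact, and we obtain no new digits.

## 2. Domain walls on the triangular and hexagonal lattices

Bonds $J_e=\pm1$ are independent and positive with probability $p\in(1/2,1)$. Their law is $P(J)$, and $[\cdots]$ is the average. We stay on the NL, ${\rm e}^{-2K}=(1-p)/p$.

We use the standard interpretation of the NL [14]. The Gibbs measure is the posterior law of uniformly random spins $x$, given each bond product $x_ux_v$ with error probability $1-p$. *Locking* a set of spins parallel corresponds to revealing their relative signs. Adding bonds, locking spins or raising $p$ therefore gives more information.

### 2.1 An inequality for cuts

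Let $G$ be a finite connected graph with two disjoint locked sets $A,B$, called terminals. For a set of sites $D$, let $\partial D$ be the set of bonds leaving $D$, and let $J^D$ be $J$ with these bonds reversed. Up to a common factor, the partition functions with parallel and antiparallel terminals are

$$Z_+(J)=\sum_{D\cap(A\cup B)=\emptyset}P(J^D),\qquad Z_-(J)=\sum_{D\supset A,\ D\cap B=\emptyset}P(J^D).$$

Put $f=(Z_+-Z_-)/(Z_++Z_-)$, and let $\Delta F=\ln(Z_+/Z_-)$ be the domain-wall free energy. We study the Bhattacharyya parameter (see, e.g., ref. 15)

$$W(G)=\Big[\sqrt{Z_-/Z_+}\Big]=\Big[\sqrt{1-f^2}\Big]=\Big[\frac1{\cosh(\Delta F/2)}\Big].\tag{1}$$

The second form follows by averaging over gauge transformations. It shows that $W$ is nonincreasing in $p$.

A set $S$ *separates* the terminals if it contains one of them and is disjoint from the other. In that case $Z_\pm(J^S)=Z_\mp(J)$. We call $S$ a *minimal cut* if $A\subset S$, $B\cap S=\emptyset$, and both $S$ and its complement are connected once each terminal is contracted to a point.

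**Lemma 1.** *Let $\mu_1,\dots,\mu_r$ be positive functions of $J$. Suppose that every minimal cut $S$ has an index $i$ such that $\mu_i(J)\mu_i(J^S)\ge1$ for all $J$. Then $W(G)\le\sum_i[\mu_i]$.*

*Proof.* Contract the terminals. With $D$ ranging as in $Z_-$,

$$W(G)=\sum_{J,D}\frac{P(J)P(J^D)}{\sqrt{Z_+(J)Z_-(J)}}.$$

Given $D$, let $D_0$ be the component of $A$ in $D$. Remove $D_0$ from $G$, take the component of $B$, and let $S=S(D)$ be its complement in $G$. Then $S$ is a minimal cut and $\partial S\subset\partial D$.

Put $J'=J^S$. On each bond of $\partial S$, passing from $J$ to $J'$ exchanges the two factors of $P(J)P(J^D)$. Hence

$$P(J)P(J^D)=P(J')P(J'^D),\qquad Z_+(J)=Z_-(J').\tag{2}$$

Assign to each $D$ an index valid for $S(D)$. By the Cauchy–Schwarz inequality, the terms with index $i$ contribute at most

$$\Big(\sum_{J,D}\frac{P(J)P(J^D)}{Z_-(J)}\mu_i(J)\Big)^{1/2}\Big(\sum_{J,D}\frac{P(J)P(J^D)}{Z_+(J)}\mu_i(J^S)\Big)^{1/2}.$$

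The first sum is at most $[\mu_i]$. For fixed $D$, the substitution $J\to J'$ and eq. (2) turn the second sum into the first. ∎

The exchange in eq. (2) is the two-replica cluster move of Houdayer [16].

For a subgraph $R$ with its own terminals, the function $\sqrt{Z^R_-/Z^R_+}$ satisfies the hypothesis whenever $S$ separates those terminals. This gives two rules.

* **Sum rule.** If every minimal cut of $G$ separates the terminals of at least one of $R_1,\dots,R_r$, then $W(G)\le\sum_iW(R_i)$.
* **Product rule.** If $R_1,R_2$ have no common bond and every minimal cut separates the terminals of both, then $W(G)\le W(R_1)W(R_2)$.

We may also *pad* a terminal, by attaching to it further sites and bonds that are all locked to it. Padding changes neither $W$ nor the minimal cuts.

Finally, suppose that $G$ is drawn in a polygon and that each terminal consists of the sites on a boundary segment. Then **the boundary sites in a minimal cut form one interval in cyclic order**. Indeed, join consecutive sites of each terminal along the boundary. If four boundary sites alternated, a path in $S$ would cross a path in its complement.

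### 2.2 Rectangles

Label the sites of the triangular lattice by $\mathbb Z^2$. The *cell* $(i,j)$ is the up-pointing triangle with corners $(i,j)$, $(i+1,j)$, $(i,j+1)$. It carries three bonds. For the hexagonal lattice, each cell instead carries a central site joined to its three corners. The arguments of this section and of §4 apply to both lattices. Both are invariant under $i\leftrightarrow j$ and under rotation by $120^\circ$.

The rectangle $R(m,k)$ consists of the cells with $0\le i<m$ and $0\le j<k$. Let $b(m,k)$ be its value of $W$ when the left and right sides are the terminals, and put

$$u_k=b(3k,k).$$

The function $b$ is nonincreasing in $k$ by the sum rule. It is nondecreasing in $m$ by padding and the sum rule. Let $v_k$ be the value of $W$ for $R(3k,k)$ when the terminals are the bottom segments $A=[0,k]$ and $B=[2k,3k]$.

**Lemma 2.** *For all positive integers $k,m$,*

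$$v_k\le3u_k,\qquad b(mk,k)\le3m\,u_k.\tag{3}$$

*If $u_k<1/324$ for one $k$, then*

$$u_w\le(324\,u_k)^{w/2k}\qquad\text{for all }w\ge k.\tag{4}$$

*Proof.* Take a minimal cut $S$ for $v_k$. Follow the boundary from $A$ along the left, top and right sides to $B$. We leave $S$ exactly once, so there are three cases.

1. The top side is disjoint from $S$. Then $S$ separates the top and bottom of the square above $A$.
2. The top side lies in $S$. Then $S$ separates the top and bottom of the square above $B$.
3. Otherwise $S$ separates the left and right sides of $R(3k,k)$.

The sum rule gives $v_k\le2b(k,k)+u_k\le3u_k$.

Next, pad both ends of $R(mk,k)$ with a $k\times k$ square. A minimal cut meets the bottom line in the sites $i\le z$, for some $0\le z<mk$. If $sk\le z<(s+1)k$, it separates the bottom segments $[(s-1)k,sk]$ and $[(s+1)k,(s+2)k]$. There are $m$ values of $s$, so $b(mk,k)\le mv_k$. This proves eq. (3).

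The rectangle $R(6k,2k)$ consists of two copies of $R(6k,k)$ with no common bond. The product rule gives

$$u_{2k}\le b(6k,k)^2\le(18u_k)^2 .$$

Iterating, $324u_{k'}\le(324u_k)^{2^s}$ for $k'=2^sk$. For $k'\le w<2k'$ we have $u_w\le b(6k',k')\le18u_{k'}$, and eq. (4) follows. ∎

The last step is the rescaling argument of percolation theory [17]. Lemma 1 supplies the gluing of rectangles, which in percolation comes from the intersection of open paths.

## 3. Replicated system

Consider a cluster with three locked terminals. Let $Z_0$ be its partition function with all terminals parallel, and $Z_a$ $(a=1,2,3)$ that with terminal $a$ reversed. Using these as face Boltzmann factors, the prescription of ref. 5 reads

$$[Z_0^n]=2^{-n}\big[(Z_0+Z_1+Z_2+Z_3)^n\big].\tag{5}$$

For a single triangle, put

$$q=n+1,\qquad \theta=\frac{1-\tanh^3K}{1+\tanh^3K}.$$

The formula obtained from eq. (5) in ref. 5 can then be rearranged as

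$$\Big(\frac{2}{1+3{\rm e}^{-4K}}\Big)^{q}=\frac{2(1+\theta^q)}{(1+{\rm e}^{-2qK})^3}.\tag{6}$$

Let $K_0=\frac14\ln3$ be the critical coupling of the pure triangular model. At this coupling $\theta$ equals $\theta_0=5/(3\sqrt3)<1$. Near $K_0$ the right side of eq. (6) tends to 2 exponentially fast in $n$. The conjectured multicritical coupling is therefore

$$K_0+\frac{\ln2}{2n}+O(n^{-2}).\tag{7}$$

We compare this with the true transition. A gauge transformation shows that the correlation function of the replicated system is

$$g_n(x,y)=\frac{[Z^n\langle\sigma_x\sigma_y\rangle]}{[Z^n]}=\frac{\sum_JZ^q\langle\sigma_x\sigma_y\rangle^2}{\sum_JZ^q}.\tag{8}$$

We take the infinite-volume limit with free boundaries. Let $K_{\rm c}(n)$ be the infimum of the couplings for which $g_n$ stays bounded away from zero along a lattice axis.

**Theorem 1.** *On the triangular lattice there is a constant $C$ such that, for all large integers $n$,*

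$$K_0\le K_{\rm c}(n)\le K_0+C\,\theta_0^{\,n/8}.$$

*In particular, $K_{\rm c}(n)$ does not solve eq. (6) for any sufficiently large $n$.*

The lower bound holds because $|\langle\sigma_x\sigma_y\rangle|$ never exceeds its value in the pure ferromagnet [18]. The upper bound is proved in Appendix A. On the stated interval the left side of eq. (6) tends to 1, while the right side tends to 2. The agreement at $n=\infty$ found in ref. 5 thus hides an error of order $1/n$.

## 4. Multicritical point

We now turn to the quenched system. The terms of eq. (5) that are linear in $n$ give

$$H\equiv\Big[\log_2\frac{Z_0+Z_1+Z_2+Z_3}{Z_0}\Big]=1.\tag{9}$$

Here $H$ is the conditional entropy of the two relative signs of the terminals. It is analytic and nonincreasing in $p$, and falls from 2 at $p=1/2$ to 0 at $p=1$. Equation (9) therefore has exactly one root.

To define the clusters, fix $M=360000$; any larger multiple of 3 would do. For $w\ge0$, give sites a third coordinate $l$ by $i+j+l=w+1$, and cells a third coordinate by $i+j+l=w$. The cluster $T_w$ is a triangle with three arms:

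* the core consists of the cells with $i,j,l\ge0$;
* the first arm consists of the cells with $-Mw\le i<0$ and $0\le j<w$;
* the first terminal $A_1$ consists of the sites with $i=-Mw$ and $0\le j\le w$;
* the second and third arms and terminals are obtained by replacing $(i,j)$ with $(j,l)$ and $(l,i)$.

Let $p_w$ be the root of eq. (9) for $T_w$. The cluster $T_0$ is one cell with its corners as terminals. On the triangular lattice, $p_0=0.8358058$ is therefore the value of ref. 5.

There are two usual ways to define the transition on the NL. Let $p_{\rm c}$ be the infimum of those $p$ for which $[\langle\sigma_x\sigma_y\rangle]$ stays bounded away from zero along a lattice axis, in infinite volume with free boundaries. Let

$$p_*=\inf\{p:\ u_k(p)\to0\text{ as }k\to\infty\}.$$

By eq. (1), $p_*$ is the threshold above which the domain-wall free energy of $3k\times k$ samples diverges in probability.

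**Theorem 2.** *On the triangular lattice and on the hexagonal lattice,*

$$p_{\rm c}\le p_*<p_w\quad(w\ge1),\qquad\lim_{w\to\infty}p_w=p_* .$$

*For $p>p_*$, the average domain-wall free energy grows at least linearly in $k$. For $p\le p_*$, we have $u_k\ge1/324$ for every $k$.*

*Proof.* **The two regimes.** For $p>p_*$, eq. (4) shows that $u_k$ decays exponentially. Jensen's inequality gives $[\Delta F]\ge-2\ln u_k$, which is the linear growth. For $p<p_*$, eq. (4) forces $u_k\ge1/324$ for all $k$. This extends to $p=p_*$ by continuity of each $u_k$. Also $p_*<1$, since $u_1\to0$ as $p\to1$.

**Every root exceeds $p_*$.** Let $p\le p_*$ and $w\ge1$. Lock the whole core, and lock each cross-section of the arms at a multiple of $3w$. This can only lower $H$.

The arms now carry three independent signs. Each is a product of $M/3$ independent signs, one for each copy of $R(3w,w)$. For one copy, eq. (1) and Jensen's inequality give $[f^2]\le1-u_w^2$. Posterior means of independent signs multiply, so for a whole arm $[f^2]\le(1-u_w^2)^{M/3}$.

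The information about a uniform sign, in bits, is at most $[f^2]$. The relative signs of the terminals are functions of the three arm signs. Hence

$$H\ge2-3\,(1-324^{-2})^{120000}\ge2-3{\rm e}^{-1.14}>1 .$$

Thus $p_w>p_*$.

**The roots converge.** Use the coordinates $(j,l)$, and consider two rectangles of cells,

$$R_1:\ 0\le j<w,\ \ 0\le l<(M+2)w,\qquad R_2:\ -Mw\le j<w,\ \ 0\le l<w .$$

All their cells belong to $T_w$, except those of $R_1$ with $i<-Mw$, which we add as padding of $A_1$. The union $\Lambda=R_1\cup R_2$ is L-shaped. Take as its terminals the top of $R_1$, which lies in the padded $A_1$, and the left side of $R_2$, which is $A_2$.

Let $S$ be a minimal cut of $\Lambda$ containing the top terminal. Along the outer boundary of the L we leave $S$ exactly once. If the corner $(w,0)$ lies in $S$, so does the whole right side, and $S$ separates the two ends of $R_2$. Otherwise the whole bottom side is disjoint from $S$, and $S$ separates the two ends of $R_1$. By the sum rule and eq. (3),

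$$W(\Lambda)\le b\big((M+2)w,w\big)+b\big((M+1)w,w\big)\le6(M+2)\,u_w .$$

A sign with posterior mean $f$ has entropy at most $\sqrt{1-f^2}$ bits. The relative sign of $A_1$ and $A_2$ therefore has conditional entropy at most $W(\Lambda)$. By rotation the same holds for $A_2$ and $A_3$, so

$$H\le12(M+2)\,u_w .\tag{10}$$

For every $p>p_*$ the right side tends to zero, and hence $p_w<p$ for large $w$. Together with $p_w>p_*$, this proves $p_w\to p_*$.

**Long-range order.** The remaining inequality $p_{\rm c}\le p_*$ is proved in Appendix B. ∎

## 5. Conclusion

We have turned the duality condition of ref. 5 into an exact statement by letting the cluster grow. Each root $p_w$ with $w\ge1$ is a rigorous upper bound on the multicritical point, and the limit is the domain-wall threshold $p_*$. The proof treats the hexagonal lattice directly, without the conjectured entropy relation between dual lattices [4]. In the replicated family, the single-triangle truncation is not exact.

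Three limitations remain. We prove $p_{\rm c}\le p_*$, but not the expected equality. The constant $M$ is too large for numerical use, and we have no rate of convergence. Finally, Theorem 1 concerns large $n$, so it does not determine whether $p_0=p_*$.

## Appendix A: Upper bound in Theorem 1

We use Griffiths' inequalities and the standard properties of the random-cluster representation [18], together with two further known facts.

(a) For the pure hexagonal model at the coupling $K^*$ dual to $K_0+\delta$, with $0<\delta\le1$, correlations at distance $r$ are at most $C{\rm e}^{-a\delta r}$, where $a,C>0$ are constants. This expresses the linear vanishing of the inverse correlation length in the exact solution [19].

(b) Consider a finite-range Ising ferromagnet on a transitive graph, with couplings $K_{fg}$. Suppose that a finite set $X\ni0$ satisfies

$$\varphi(X)=\sum_{f\in X,\ g\notin X}\tanh K_{fg}\,\langle\mu_0\mu_f\rangle_X<1 .$$

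Then the magnetization at the centre of a ball with plus boundary decays exponentially in the radius [20].

Work in a large simply connected union of faces, at $K=K_0+\delta$. The right side of eq. (8) is the correlation $\langle\sigma^1_x\sigma^1_y\sigma^2_x\sigma^2_y\rangle$ of $q$ copies with interactions $KJ_{uv}\sigma^\alpha_u\sigma^\alpha_v$, where the $J$ are also summed over. This system is ferromagnetic in all its variables. Deleting interactions or splitting a spin into several spins therefore lowers the correlation.

Put $m=\lfloor(n-1)/2\rfloor$, and keep copies 1 and 2 intact. Split $m$ other copies into separate up-pointing triangles, and $m$ more into separate down-pointing triangles. Delete any remaining copy. Summing over the split spins gives each face $f$ the weight

$$(1+J_f\tanh^3K)^m\propto1+\vartheta J_f,\qquad\frac{1-\vartheta}{1+\vartheta}=\theta^m,$$

where $J_f$ is the product of the three bonds of $f$.

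Expand copies 1 and 2 in high-temperature graphs and sum over $J$. This is the usual gauge–spin duality [21]. The surviving terms are pairs of closed graphs, each bond having weight $\tanh K$, with a factor $\vartheta$ for each face enclosed by their symmetric difference.

These are the domain walls of two hexagonal Ising layers with plus boundary. The coupling within a layer is $K^*$. The coupling $h$ between layers satisfies ${\rm e}^{-2h}=\vartheta$, that is, $\tanh h=\theta^m\le\theta_0^m$.

Let $X$ be a ball of radius $\delta^{-2}$ in one layer. By (a),

$$\varphi(X)\le C_1\delta^{-2}{\rm e}^{-a/\delta}+C_1\delta^{-4}\theta_0^m .$$

Choose $\delta=(2C_1\theta_0^m)^{1/4}$. Then $\varphi(X)<1$ for large $n$. By (b) and comparison with wired boundaries, the probability that a random cluster of the bilayer reaches distance $r$ decays exponentially in $r$.

Inserting the four spins reverses $K^*$, in both layers, across the straight segment $\gamma$ from $x$ to $y$. The correlation is therefore the random-cluster probability that no open cycle crosses $\gamma$ an odd number of times.

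Such a cycle separates $x$ from $y$. If it crosses $\gamma$ at distance $d$ from the nearer endpoint, its diameter is at least $d/2$. Choose $\ell$ so large that, with probability at least $1/2$, no crossing bond with $d\ge\ell$ belongs to a cluster of that size. The boundedly many crossing bonds with $d<\ell$ are all closed with probability at least some $c>0$.

Both events are decreasing, so the FKG inequality gives $g_n(x,y)\ge c/2$, uniformly in $x,y$. Hence $K_{\rm c}(n)\le K_0+\delta\le K_0+C\theta_0^{n/8}$.

## Appendix B: Long-range order above $p_*$

Let $p>p_*$, so that $\sum_ku_k<\infty$. In $R(r,r)$ take the bottom segments $[0,\ell]$ and $[r-\ell,r]$ as terminals, where $\ell\ge2$ and $r\ge3\ell$.

A minimal cut meets the bottom side in the sites $i\le z$, with $\ell\le z<r-\ell$. Put $k=\lfloor\min(z,r-z)/2\rfloor$. The cut separates $[z-k,z]$ from $[z+k,z+2k]$, and these are the terminals of a copy of the graph defining $v_k$. Each $k$ arises from at most four values of $z$. By the sum rule and eq. (3),

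$$W\le12\sum_{k\ge\lfloor\ell/2\rfloor}u_k\le\tfrac12$$

for a suitable $\ell$ independent of $r$. Since $|f|+\sqrt{1-f^2}\ge1$, it follows that $[|f|]\ge1/2$.

It remains to unlock the terminals. Let $x$ now denote the hidden spins, and let $U=x_{(0,0)}x_{(r,0)}$. For any observed data,

$$[|\langle U\rangle|]=\sum_{\rm data}\Big|\sum_xU\,{\rm Prob}(x,{\rm data})\Big| .$$

Reveal exactly the $6\ell$ bond products in the cells along the two segments. This gives at least as much information as locking, so the sum is at least $1/2$.

Now replace these exact values by the noisy ones, one at a time. Each replacement acts on pairs of terms $\alpha,\beta$, and

$$|p\alpha+(1-p)\beta|+|(1-p)\alpha+p\beta|\ge(2p-1)(|\alpha|+|\beta|).$$

Thus $[|\langle U\rangle|]\ge(2p-1)^{6\ell}/2$ without any locking. Enlarging the graph only adds information. The Nishimori identity [1] now gives, for all $r\ge3\ell$,

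$$[\langle\sigma_{(0,0)}\sigma_{(r,0)}\rangle]=[\langle\sigma_{(0,0)}\sigma_{(r,0)}\rangle^2]\ge\tfrac14(2p-1)^{12\ell}.$$

Hence $p_{\rm c}\le p_*$.
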